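\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,indentfirst}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{\textbf{Fact}}
\newtheorem{formula}[thm]{\textbf{Formula}}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{$G_2$-instantons whose singular set is an arbitrary closed subset of a curve}
\author{Claude}
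\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every closed subset $Z$ of a line in $\R^7$, we construct a smooth coclosed $G_2$-structure, arbitrarily close to the flat one, and an $SU(2)$ $G_2$-instanton of locally finite energy whose non-removable singular set is exactly $Z$. The instanton is a limit of smooth instantons for converging $G_2$-structures, with no loss of energy. Thus the singular set of a $G_2$-instanton can be a Cantor set of any dimension in $[0,1]$. The same happens near any arc in any $G_2$-manifold, after a perturbation of the $4$-form which vanishes to infinite order along the arc.

The tangent connection comes from a stable bundle on $\PP^2$ for which the linearized operator has an infinite dimensional obstruction. The main step is to show that this obstruction can be absorbed by the $4$-form.
\end{abstract}

\tableofcontents

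\section{Introduction}

\subsection{Overview}

The program of Donaldson-Thomas \cite{DT} and Donaldson-Segal \cite{DS} calls for a compactification of the moduli space of $G_2$-instantons. By Tian's theorem \cite{T} (see also \cite{TT,CW}), a sequence of instantons with bounded energy subconverges, up to bubbling, to an instanton that may have non-removable singularities. Tian conjectured that these have codimension at least $6$. In dimension $7$ this leaves room for curves.

The standard examples are products of a circle with the Hermitian Yang-Mills connection of a reflexive sheaf \cite{BS,JW}. Their singular sets are finite unions of circles, and the linear theory has been developed in that setting. Wang \cite{W1} computed the spectrum of the operator on the link $\mathbb S^5$. In \cite{W2} he found an infinite dimensional \emph{essential obstruction} to deformation, present unless the tangent connection is the Fubini-Study one. Gutwein-Wang \cite{GW} treat the $6$-dimensional problem.

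This leaves a more basic question. Must the singular set of a $G_2$-instanton, or at least of a limit of smooth ones, consist of curves and points? We show that the answer is no. For smooth coclosed $G_2$-structures, every closed subset of a curve occurs, already with structure group $SU(2)$.

The closest earlier result is Simon's construction \cite{S} of stable minimal hypersurfaces with an arbitrary closed singular set, for a smooth nearly Euclidean metric. Liu \cite{Liu} constructed area-minimizing submanifolds with fractal singular sets, and Jiang-Li-Yu \cite{JLY} prescribe singular sets of stationary harmonic maps. In gauge theory, Y. Li \cite{Li} showed that an energy bound does not bound the number of singular points of a Hermitian Yang-Mills connection on a ball.

\subsection{Background}

Write points of $\R^7=\R\times\C^3$ as $(s,z)$, let $r=|z|$, and call $\R\times O$ the \emph{axis}. With the standard forms $\omega$ and $\Omega$ of $\C^3$, the flat $G_2$-structure is
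$$\phi_0=ds\wedge\omega+Re\,\Omega,\qquad \psi_0=\tfrac12\omega^2-ds\wedge Im\,\Omega .$$
A \emph{coclosed $G_2$-structure} on an oriented $7$-manifold is a closed $4$-form $\psi$ which is pointwise equivalent to $\psi_0$. Every closed $4$-form uniformly close to $\psi_0$ is one. It is moreover tamed by $\phi_0$, so it lies in the class of structures considered in \cite{DS}. A connection $A$ is a \emph{$G_2$-instanton} for $\psi$ if
$$F_A\wedge\psi=0.$$

\begin{convention}
Connections on subsets of $\R^7$ live on the trivial $SU(2)$-bundle. Our instantons are locally $C^{1,1/2}$ in this trivialization. By elliptic regularity in Coulomb gauge, each is gauge equivalent to a smooth one. The \emph{singular set} consists of the points across which the instanton does not extend smoothly in any gauge.
\end{convention}

Let $V\to\PP^2$ be a stable bundle of rank $2$ with $c_1=0$. It carries an anti self-dual $SU(2)$-connection $A_V$ \cite{D1}. The pullback of $A_V$ to $\R\times(\C^3\setminus O)$ is a dilation invariant $G_2$-instanton for $\psi_0$, singular along the whole axis. We call it the \emph{cone} and denote it by $A_O$.

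\subsection{The main theorems}

\begin{thm}\label{thm1}
There are a stable bundle $V\to\PP^2$ of rank $2$ with $c_1=0$, $c_2=2$, and positive constants $\eps_0,C_0,C_1,\dots$, with the following property. Let $Z\subset\R$ be any closed set, and let $0<\eps\le\eps_0$. Then there are a smooth coclosed $G_2$-structure $\psi$ on $\R^7$, and a $G_2$-instanton $A$ for $\psi$ on $\R^7\setminus(Z\times O)$, such that the following hold.

$\mathbb I$ (The structure). $|\nabla^k(\psi-\psi_0)|\le C_k\eps$ for all $k$, and $\psi-\psi_0$ vanishes to infinite order along the axis.

$\mathbb{II}$ (The singular set). $|F_A|\le C_0r^{-2}$, so $A$ has locally finite energy. At each point of $Z\times O$, the blow-ups of $A$ converge to $A_O$ in $C^1_{loc}$ away from the axis. In particular, the singular set of $A$ is exactly $Z\times O$.

$\mathbb{III}$ (Smoothing). There are coclosed $G_2$-structures $\psi_j\to\psi$ in $C^\infty_{loc}(\R^7)$, and $G_2$-instantons $A_j$ for $\psi_j$ without singularities on $\R^7$, such that $A_j\to A$ in $C^1_{loc}$ away from $Z\times O$ and $F_{A_j}\to F_A$ in $L^2_{loc}(\R^7)$.
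\end{thm}

Neither the flat background nor the straight line is essential.

\begin{thm}\label{thm2}
Let $\psi_Y$ be a smooth coclosed $G_2$-structure on a $7$-manifold $Y$, for example one with holonomy $G_2$. Let $\gamma\subset Y$ be a smoothly embedded compact arc, and $Z\subset\gamma$ any closed set. Then there are coclosed $G_2$-structures $\psi$ on $Y$, arbitrarily $C^\infty$-close to $\psi_Y$, such that:
\begin{itemize}
\item $\psi-\psi_Y$ is exact and vanishes to infinite order along $\gamma$;
\item on a neighborhood of $\gamma$ there is an $SU(2)$ $G_2$-instanton for $\psi$, of finite energy, whose singular set is exactly $Z$. Its tangent connection at each point of $Z$ is $A_O$.
\end{itemize}
\end{thm}

\begin{rmk}
The structure $\psi$ depends on $Z$. We do not claim that it is torsion-free or real analytic, and we do not know whether fractal singular sets occur in those cases. In Theorem \ref{thm2} the instanton is defined only near $\gamma$.
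\end{rmk}

\subsection{Examples}

Taking $Z$ to be a Cantor set, we see that every Hausdorff dimension in $[0,1]$ occurs. The singular set can also be totally disconnected and of positive length. Taking $Z=\{0\}\cup\{1/j\}_{j\ge1}$ gives isolated singular points which accumulate. In all these cases the tangent connection is unique, has a smooth link, and is the same at every singular point. So none of these properties forces the singular set to be a curve.

The case $Z=\gamma$ is also of interest. By \cite{W1}, $h^1[\PP^2,(\End V)(-1)]=8$, so the essential obstruction of \cite{W2} has dimension $8-3=5$. Nevertheless $A_O$ occurs along every arc in every $G_2$-manifold, after a change of the $4$-form which does not affect its Taylor series along the arc.

\subsection{Sketch of the proof}

The cone is the limit at infinity of a smooth Hermitian Yang-Mills connection $B$ on $\C^3$. On the slice $\{s\}\times\C^3$ we place a copy of $B$ of size $t(s)$, where $t$ is small and vanishes exactly on $Z$, to infinite order. We then absorb the error into the ambient structure. This outline is Simon's \cite{S}.

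In \cite{S}, symmetry reduces the problem to one scalar equation, and the error is absorbed by one coefficient of the metric. Our problem is a system, and we use no symmetry. On the cone, the map $\dot\psi\mapsto F\wedge\dot\psi$ has rank at most $13$, while its target has dimension $21$. In addition $\dot\psi$ must be closed, and smooth across $Z$. We proceed in three steps.
\begin{enumerate}
\item For a suitable $V$, an error on the cone can be removed up to any accuracy by varying the connection and the $4$-form together (Proposition \ref{prop control}). We prove this by duality, as in the generic metrics theorem \cite{FU} and in \cite{Co}. The identification in \cite{W1} of certain forms on $\mathbb S^5$ with harmonic forms on $\PP^2$ reduces it to a property of $V$.
\item A vanishing theorem on $\PP^3$ lets us solve the equation to infinite order in $\rho=(r^2+t^2)^{1/2}$, keeping the $4$-form fixed (Proposition \ref{prop formal}).
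\item The accuracy in the first step is arbitrary, so it can beat any power of $\rho$. This gives a parametrix for a weight which vanishes to infinite order (Proposition \ref{prop parametrix}). The change of the $4$-form is then smooth.
\end{enumerate}

Section \ref{sect models} constructs $V$ and $B$. The three steps occupy Sections \ref{sect control}, \ref{sect formal} and \ref{sect linear}. The theorems are proved in Section \ref{sect proof}. Two arguments of a more standard kind are left to the Appendix.

\section{The cone and its smoothing}\label{sect models}

\subsection{Choosing the bundle on $\PP^2$}

\begin{fact}\label{fact bundles}
\begin{enumerate}
\item (\cite{Ba2}, \cite[Ch.~II]{OSS}) Taking jumping lines gives a bijection between stable rank $2$ bundles on $\PP^2$ with $c_1=0$, $c_2=2$ and smooth conics in the dual plane. In particular any two such bundles differ by a projective transformation. There is no stable rank $2$ bundle with $c_1=0$, $c_2=1$.
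\item (\cite{Ba1}) A stable rank $2$ bundle on $\PP^3$ with $c_1=0$, $c_2\ge2$ is stable on a general plane.
\item (\cite{At,Hi}) If $\mathcal F\to\PP^3$ is the twistor transform of a unitary instanton on $\mathbb S^4$, then $H^1[\PP^3,\mathcal F(k)]=0$ for $k\le-2$. The transform of an $SU(2)$-instanton of charge $2$ is stable, with $c_1=0$, $c_2=2$.
\end{enumerate}
\end{fact}

\begin{Def}\label{Def nondeg}
We call $V$ \emph{non-degenerate} if the curvature $F_V$ of $A_V$ satisfies two conditions.
\begin{enumerate}
\item On a dense subset of $\PP^2$, the three components of $F_V$ are linearly independent $2$-forms.
\item For every integer $l$, the only $\bar\partial$-harmonic $\beta\in\Omega^{0,1}[\PP^2,(\End_0V)(l)]$ with $\tr(F_V\wedge\beta)\equiv0$ is $\beta=0$.
\end{enumerate}
\end{Def}

\begin{prop}\label{prop nondeg}
There is a non-degenerate stable bundle $V$ with $c_1=0$, $c_2=2$.
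\end{prop}

\begin{proof}
Fix distinct points $p,q\in\PP^2$. Choose bundles $V_j$ whose conics converge to the union of the pencils of lines through $p$ and through $q$. Let $F_j$ be their curvatures. We pass to subsequences freely.

Step 1: the connections concentrate at $p$ and $q$. By Uhlenbeck compactness \cite{DK}, they converge away from a finite set $\Sigma$ to the anti self-dual connection of a polystable bundle $V'$, which is stable or trivial. A line through $p$ or $q$ that misses $\Sigma$ is a limit of jumping lines, so it is a jumping line of $V'$. Since a smooth conic contains no pencil, $c_2(V')\ne2$. Also $c_2(V')\neq1$. Hence $V'$ is trivial and has no jumping lines, which forces $\Sigma=\{p,q\}$.

Rescale at the maximum of $|F_j|$ near either point, and let $\lambda_j$ be the scale. The limit is a non-flat instanton on $\R^4$. As the total charge is $2$, both limits are the basic instanton of charge one, and together they carry all the energy. The curvature of the basic instanton is at each point a conformal isomorphism $\Lambda^-\to su(2)$. So condition 1 holds at some point for large $j$. By real analyticity it holds on a dense set.

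Step 2: for the basic instanton, with curvature $F$, a form $b\in L^4(\R^4,\Lambda^1\otimes su(2))$ with
$$d^+b=0,\qquad d^\star b=0,\qquad \tr(F\wedge b)=0$$
vanishes. Indeed, the first two equations give $\nabla^\star\nabla b+\mathfrak Fb=0$, where $\mathfrak F$ is the action of $F$, a symmetric trace-free endomorphism. Under the stabilizer $Spin(4)$ of $F$ at a point, $\Lambda^1\otimes su(2)$ is the sum of two irreducible pieces. One is $\{v\lrcorner F\}$, of dimension $4$. The other is $\{\tr(F\wedge b)=0\}$, of dimension $8$. So $\mathfrak F$ acts on them by $c|F|$ and $-\frac c2|F|$, for a constant $c$. A constant vector $v$ gives a decaying solution $v\lrcorner F$ in the first piece, hence $c<0$. Thus $\mathfrak F\ge0$ on the second piece. Integration by parts, which is justified since $b\in L^4$, gives $b=0$.

Step 3. Suppose that condition 2 fails for all $V_j$, with forms $\beta_j$ and twists $l_j$. The $V_j$ are projectively equivalent, so $H^1[(\End_0V_j)(l)]\neq0$ only for $l$ in a fixed finite set. We may assume $l_j=l$ and $\|\beta_j\|_{L^4}=1$. The Kato and Sobolev inequalities and the Weitzenb\"ock formula give
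\begin{equation}\label{equ Sobolev}
1\le C\int_{\PP^2}(1+|F_j|)|\beta_j|^2 .
\end{equation}
Away from $p,q$, the $\beta_j$ converge to a harmonic $L^4$ form with values in $O(l)^{\oplus3}$. It extends across $p,q$, and it vanishes because $H^1[\PP^2,O(l)]=0$. Hence $\beta_j\to0$ in $L^2$.

On each bubble, rescale $\beta_j$ so as to preserve the $L^4$ norm. If $\beta$ is the limit, Step 2 applies to $\beta-\beta^*$, so $\beta=0$. Therefore $\int|F_j||\beta_j|^2$ tends to $0$ on the two balls of radius $R\lambda_j$, for each $R$. Outside these balls the integral is at most the $L^2$ norm of $F_j$ there. This tends to $0$ as $j\to\infty$ and then $R\to\infty$, which contradicts \eqref{equ Sobolev}.
\end{proof}

From now on we fix such a $V$.

\subsection{The smooth model on $\C^3$}

Take the twistor transform of an $SU(2)$-instanton of charge $2$. By Fact \ref{fact bundles}, a projective transformation turns it into a bundle $\E\to\PP^3$ whose restriction to the plane at infinity of $\C^3$ is $V$. By Fact \ref{fact bundles}.3 for $\End_0\E$, and Serre duality,
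\begin{equation}\label{equ vanishing}
H^2[\PP^3,(\End_0\E)(l)]=0\quad\text{for all } l\ge0 .
\end{equation}
Let $X=r\partial_r$ be the Euler field of $\C^3$. The next lemma is proved in Appendix \ref{app B}.

\begin{lem}\label{lem B}
The bundle $\E|_{\C^3}$ has a Hermitian Yang-Mills metric, with Chern connection $B$. In a suitable trivialization $X\lrcorner B=X\lrcorner A_O=0$, the $1$-form $A_O$ is dilation invariant, and
$$|\nabla^k(B-A_O)|\le C_kr^{-3/2-k}\quad\text{for } r\ge1 .$$
\end{lem}

We regard $B$ as a $G_2$-instanton on $\R\times\C^3$. Its dilation of size $t>0$ has coefficients $B_t(z)=t^{-1}B(z/t)$.

\subsection{The linearized operator}

For a connection $A$, an $su(2)$-valued $1$-form $a$ and a real $3$-form $\chi$, put
$$\D_A(a,\chi)=d_Aa\wedge\psi_0+F_A\wedge d\chi,\qquad \D_Aa=\D_A(a,0).$$
This is the derivative of $F_A\wedge\psi$ at $(A,\psi_0)$. If $A$ is an instanton for $\psi_0$, its image consists of $d_A$-closed forms. The associated elliptic operator is
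$$L_A(\sigma,a)=(d_A^\star a,\ d_A\sigma+\star\D_Aa).$$
It is the Dirac operator twisted by the adjoint bundle. For $A=B$ or $A_O$ we therefore have, as in \cite{W1},
\begin{equation}\label{equ L}
L_A=I\partial_s+\square,\qquad L_A^2=-\partial_s^2+\square^2,
\end{equation}
where $I$ is a constant complex structure and $\square$ is a formally self-adjoint elliptic operator in the $z$ variables. We will use the following remark twice:
\begin{equation}\label{equ sigma}
\text{if } L_A(\sigma,a)=(0,\star e)\text{ and } d_Ae=0,\text{ then } d_A^\star d_A\sigma=0 .
\end{equation}

Call a form on $\R\times\C^3$ \emph{static} if it is independent of $s$. Let $C^k_m$ be the weighted $C^{k,1/2}$ space of static forms with growth $\la z\ra^m=(1+r^2)^{m/2}$, in which each derivative lowers the growth by one. Let $\Delta_B=d_B^\star d_B$.

\begin{fact}[\cite{LM,Ma}]\label{fact LM}
Call $m$ \emph{regular} if it lies outside a certain closed discrete set, which we take to contain $\mathbb Z$. For regular $m$, the operators $\square:C^{k+1}_{m+1}\to C^k_m$, $\Delta_B:C^{k+2}_{m+2}\to C^k_m$ and $\Delta_B:C^{k+2}_{m+1}\to C^k_{m-1}$ are Fredholm. If all points of $[m',m]$ are regular and $v\in C^{k+1}_{m+1}$, then for some $R_0$
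\begin{equation}\label{equ LM}
\|v\|_{C^{k+1}_{m'+1}}\le C\big(\|\square v\|_{C^k_{m'}}+\sup_{r\le R_0}|v|\big).
\end{equation}
\end{fact}

The following consequence of \eqref{equ vanishing} is proved in Appendix \ref{app static}.

\begin{lem}\label{lem static}
Let $m>-2$ be regular. There is a linear map $T$, from $d_B$-closed static $6$-forms in $C^0_m$ to static $1$-forms, such that $\D_BTf=f$ and $d_B^\star Tf=0$. It is bounded from $C^k_m$ to $C^{k+1}_{m+1}$ for every $k\geq0$.
\end{lem}

\section{Absorbing errors on the cone into the $4$-form}\label{sect control}

In this section $F$, $d_O$ and $\D_O$ refer to $A_O$. Let $U=\Sigma\times\mathbb S^5$, where $\Sigma$ is a smooth domain with compact closure in the half plane $\{(s,r):r>0\}$.

\subsection{The adjoint equation}

The fibers of $\R\times(\C^3\setminus O)\to\PP^2$ are associative. The vertical vectors are spanned by $\partial_s$, $X$ and the Reeb field. Their orthogonal complement is the contact distribution $D$, whose vectors we call horizontal. The form $F$ vanishes on vertical vectors and is anti self-dual on $D$.

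\begin{lem}\label{lem adjoint}
Let $b$ be an $su(2)$-valued $1$-form on $U$ with distributional coefficients, and let $c=d_Ob$. If $c\wedge\psi_0=0$ and $\tr(F\wedge c)=0$, then $X\lrcorner c=0$.
\end{lem}

\begin{proof}
Adding $d_Ov$ to $b$ changes $c$ by $[F,v]$. This affects neither the hypotheses nor $u=X\lrcorner c$. Locally we can arrange $d_O^\star b=0$ in this way, and then $b$ is smooth by ellipticity. So $u$ is smooth, and we may assume that $b$ is smooth in local calculations.

Let $v,v'$ be vertical vectors. Contracting $\tr(F\wedge c)=0$ with both gives $\tr(c(v,v')F)=0$. By Definition \ref{Def nondeg}.1, $c(v,v')=0$. In particular $u$ vanishes on vertical vectors. Contracting with $X$ alone gives
\begin{equation}\label{equ trFu}
\tr(F\wedge u)=0 .
\end{equation}

In an adapted vertical coframe, $\psi_0=vol_D-\sum_{cyc}e^j\wedge e^k\wedge\omega_i$, where the $\omega_i$ span $\Lambda^+D^\star$. The part of $c\wedge\psi_0=0$ with two vertical and four horizontal factors now says that $c|_D$ is anti self-dual. Since $d_Oc=[F\wedge b]$, Cartan's formula gives
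$$d_Ou=\mathcal L_Xc-[F,b(X)].$$
The flow of $X$ preserves $D$ and its conformal structure. Hence $(d_Ou)|_D$ is anti self-dual.

Next, $\star c=\pm c\wedge\phi_0$ and $\star F=\pm F\wedge\phi_0$, so $d_O\star c=\pm[\star F\wedge b]$. Also $X^\flat=r\,dr$ is closed and $X^\flat\wedge\star F=\pm\star(X\lrcorner F)=0$. It follows that
$$d_O\star u=\pm d_O(X^\flat\wedge\star c)=0 .$$

Fix $(s,r)$. We have shown that $u$ is a semi-basic form on $\mathbb S^5$, that its transverse derivative is anti self-dual, and that its transverse divergence is zero. As in \cite[\S\S3.1--3.2]{W1}, expand $u^{0,1}$ in a Fourier series along the Reeb orbits. The coefficients are forms $\beta_l\in\Omega^{0,1}[\PP^2,(\End_0V)(l)]$, and the two transverse equations say that each $\beta_l$ is $\bar\partial$-harmonic. Since $F$ is of type $(1,1)$ and is pulled back from $\PP^2$, \eqref{equ trFu} gives $\tr(F_V\wedge\beta_l)=0$. By Definition \ref{Def nondeg}.2 every $\beta_l$ vanishes.
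\end{proof}

\subsection{Approximate solvability}

\begin{prop}\label{prop control}
Let $U'\subset U$ be compact and $\eta>0$. There are constants $\Lambda_k$ with the following property. Let $\Theta$ be a smooth $su(2)$-valued $5$-form supported in $U'$, with $X\lrcorner\Theta=0$ and $\|d_O\Theta\|_{C^{0,1/2}}\le1$. Then there are smooth $a,\chi$, compactly supported in $U$, such that
$$\|d_O\Theta-\D_O(a,\chi)\|_{C^{0,1/2}}\le\eta,\qquad \|a\|_{C^{1,1/2}}+\|\chi\|_{C^k}\le\Lambda_k\ \text{ for all }k .$$
\end{prop}

\begin{proof}
Let $e=d_O\Theta$, and let $\mathcal R$ be the image under $\D_O$ of the smooth compactly supported pairs. Suppose that a distribution $b$ annihilates $\mathcal R$ under the pairing $\int\tr(b\wedge\cdot)$. This is exactly the hypothesis of Lemma \ref{lem adjoint}. So $\tr(d_Ob\wedge\Theta)$ is a $7$-form whose contraction with $X$ vanishes, and it is therefore zero. Thus $b$ annihilates $e$. By the Hahn-Banach theorem, $e$ lies in the closure of $\mathcal R$ in the space of test forms, and hence in $C^{0,1/2}$.

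It remains to obtain uniform bounds. The form $e$ is closed, since $[F\wedge\Theta]$ is also a $7$-form annihilated by $X$. By \eqref{equ L} and the Poincar\'e inequality in $s$, the Dirichlet problem for $L_{A_O}^2$ on $U$ is solvable. This gives a solution of $L_{A_O}(\sigma,a')=(0,\star e)$, with interior $C^{1,1/2}$ bounds. By \eqref{equ sigma}, $\sigma$ has interior bounds of all orders. Fix $\varphi\in C_c^\infty(U)$ equal to $1$ near $U'$. Then
$$e-\D_O(\varphi a')=\varphi\star d_O\sigma-d\varphi\wedge a'\wedge\psi_0$$
is bounded in $C^{1,1/2}$, independently of $\Theta$. These remainders form a precompact subset of $C^{0,1/2}$, contained in the closure of $\mathcal R$. So finitely many elements $\D_O(a_i,\chi_i)$ of $\mathcal R$ form an $\eta$-net for them. Take $a=\varphi a'+a_i$ and $\chi=\chi_i$ for a suitable $i$.
\end{proof}

\section{Solving the equation to infinite order}\label{sect formal}

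\subsection{The data and the norms}

Fix constants $b_k$. Given a small $\eps>0$, let $\psi_b$ be a closed $4$-form on $\R^7$ such that
\begin{equation}\label{equ background}
\psi_b=\psi_0\ \text{ at the points of the axis and of }\{r\ge2\},\qquad|\nabla^k(\psi_b-\psi_0)|\le b_k\eps .
\end{equation}
For Theorem \ref{thm1} we will take $\psi_b=\psi_0$.

On $\R\setminus Z$, let $d$ be a smooth function with values in $(0,1]$, comparable to $\min(\mathrm{dist}(\cdot,Z),1)$, with $|d^{(k)}|\le C_kd^{1-k}$. Extend $e^{-1/d}$ by zero on $Z$. For $0<\tau\le1$ put
$$t(s)=\tfrac12\eps^4\big(e^{-1/d(s)}+\tau\big).$$
Then
\begin{equation}\label{equ t}
0<t\le\eps^4,\qquad|t^{(k)}|\le C_{k,\vartheta}\,t^{1-\vartheta}\quad\text{for all }k\text{ and all }\vartheta\in(0,1).
\end{equation}
We keep $\tau>0$ until the end of the proof. \emph{No constant below depends on $Z$, $\eps$ or $\tau$.} Set
$$\rho=(r^2+t^2)^{1/2},\qquad\br=\min(\rho,1).$$
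For small $\eps$ we have $|t'|\le1$, so $\rho$ is $1$-Lipschitz.

\begin{Def}
For a form $u$, let $[u]_k(x)$ be the $C^{k,1/2}$ norm of its coefficient functions on the ball $B(x,\rho(x)/10)$, after this ball is rescaled to unit size.
\end{Def}

We measure a $1$-form $a$, a $3$-form $\chi$, a $6$-form $e$ and a $7$-form $g$ by $\rho[a]_k$, $\rho^{-1}[\chi]_k$, $\rho^2[e]_k$ and $\rho^3[g]_k$. These quantities are unchanged when the equation $F_A\wedge\psi=0$ is rescaled.

Fix a cutoff function $\kappa$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Our reference connection is
$$A_0=\kappa(r)B_{t(s)}+(1-\kappa(r))A_O .$$
It is smooth on $\R^7$, and $X\lrcorner A_0=0$. Lemma \ref{lem B} and \eqref{equ t} give $\rho[A_0]_k\le C_k$, together with
\begin{align}
|\nabla_z^j\partial_s^kB_{t(s)}|&\le C_{j,k,\vartheta}\,(t/\rho)^{1/2}\,t^{-\vartheta}\rho^{-1-j}&&\text{for }k\ge1,\label{equ dsB}\\
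\rho^{1+j}|\nabla^j(A_0-A_O)|&\le C_j\,(t/r)^{1/4}&&\text{where }r\ge t.\label{equ A0AO}
\end{align}

\subsection{The radial homotopy}

Let $\delta_\mu(s,z)=(s,\mu z)$, and define
$$Hf=\int_0^1\delta_\mu^\star(X\lrcorner f)\,\frac{d\mu}{\mu},\qquad\Pi_Af=f-Hd_Af .$$

\begin{formula}\label{formula H}
\begin{enumerate}
\item If $X\lrcorner A=0$ and $g$ is a $7$-form, then $d_AHg=g$. So $\Pi_Af$ is $d_A$-closed for every $6$-form $f$.
\item If $f$ is a $6$-form vanishing near the axis, then $\Pi_{A_O}f=d_OHf$.
\item If $g$ is a $7$-form and $\rho^3[g]_0\le\Phi(\rho)$ with $\Phi$ non-decreasing, then $\rho^2[Hg]_0\le C\Phi(2\rho)$.
\end{enumerate}
\end{formula}

\begin{proof}
We have $dH+Hd=1$ on these forms. In the first item, $[A\wedge Hg]$ is a $7$-form annihilated by $X$, so it vanishes. In the second, $[A_O\wedge\cdot]$ anti-commutes with $H$, because $A_O$ is dilation invariant. For the third, write $g=G\,ds\wedge vol_{\C^3}$. Then
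\begin{equation}\label{equ Hg}
Hg=-\Big(\int_0^1G(s,\mu z)\,\mu^5d\mu\Big)\,ds\wedge(X\lrcorner vol_{\C^3}).
\end{equation}
Since $\mu\rho(s,z)\le\rho(s,\mu z)\le\rho(s,z)$, the estimate for $G$ at $(s,\mu z)$ loses at most a factor $\mu^{-7/2}$.
\end{proof}

Beyond the support of $f$, the form $Hf$ is invariant under $\delta_\mu$. Its coefficients are then $O(r^{-5})$ if $f$ is a $7$-form, and $O(r^{-4})$ if $f$ is a $6$-form.

\subsection{The approximate solution}

\begin{prop}\label{prop formal}
There are constants $M_N$ and a smooth connection $A_1$ on $\R^7$ such that
$$\rho[A_1-A_0]_1\le C\eps\br^{1/4},\qquad\rho^2[F_{A_1}\wedge\psi_b]_0\le M_N\,\eps\br^N\quad\text{for all }N .$$
\end{prop}

\begin{proof}
Write $u\in S^m$ if $u$ is supported in $\{r\le2\}$ and
$$|\nabla_z^j\partial_s^ku|\le C_{j,k,\vartheta}\,\eps\rho^{m-j-\vartheta}\quad\text{for all }j,k\text{ and all small }\vartheta>0 .$$
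Then $S^mS^{m'}\subset S^{m+m'}$, and $\partial_s$ preserves $S^m$. Multiplication by $B_t$ lowers $m$ by one. An element of some $S^m$ that is supported in $\{r\ge1\}$ lies in all of them. By \eqref{equ background}, $\psi_b-\psi_0\in S^1$. By \eqref{equ dsB} and $t^{1/2}\le\eps t^{1/4}$,
$$F_{A_0}\wedge\psi_b\in S^{-5/4}.$$

Step 1: improving the error. Suppose that $\alpha\in S^{-1/2}$ and $E=F_{A_0+\alpha}\wedge\psi_b\in S^m$, with $m\ge-5/4$. We will raise $m$ by $1/4$.

Let $d^z$ be the part of $d_{B_{t(s)}}$ which does not involve $\partial_s$. The Bianchi identity gives
$$d^zE=-ds\wedge\partial_sE-[(A_0-B_t+\alpha)\wedge E]\in S^{m-1/2}.$$
By \eqref{equ Hg}, $Hd^zE$ obeys the estimates of $S^{m+1/2}$ on $\{r\le2\}$, and it is $O(\eps r^{-5})$ beyond. Put $f=E-Hd^zE$. For each fixed $s$, $f(s,\cdot)$ is a static form which is closed for $B_{t(s)}$.

Choose a regular $m'\in(m-\frac14,m)$, and let $T$ be given by Lemma \ref{lem static} for the weight $m'$. Define
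$$a(s,ty)=t\,T\big(f(s,t\,\cdot)\big)(y),\qquad t=t(s),$$
on the level of coefficient functions. Then $d^za\wedge\psi_0=f$, and $a$ is in Coulomb gauge on each slice. The $s$-derivative at fixed $y$ is $\partial_s+(t'/t)X$. So Lemma \ref{lem static} and \eqref{equ t} give
\begin{equation}\label{equ crude}
|\nabla_z^j\partial_s^ka|\le C\eps\,t^{-\vartheta}\rho^{m'+1-j}.
\end{equation}

We claim that $t^{-\vartheta}$ can be replaced by $\rho^{-\vartheta}$. For $k=0$ there is no such factor. For $k\ge1$, apply $\partial_s^k$ to the equation $\square_t(0,a)=(0,\star f)$, where $\square_t$ is the operator of $B_t$. By \eqref{equ dsB}, $\partial_s^iB_t=O(\rho^{-1-\vartheta})$ for $i\ge1$. By induction on $k$, $\square_t(0,\partial_s^ka)=O(\eps\rho^{m'-\vartheta})$, with the corresponding bounds on $z$-derivatives. Now use \eqref{equ LM} in the variable $y$, for the weights $m'-\vartheta$ and $m'$. Its last term is controlled by \eqref{equ crude}, since $\rho$ is comparable to $t$ on $\{|y|\le R_0\}$. This proves the claim.

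Thus $\kappa(r)a\in S^{m'+1}\subset S^{-1/2}$. Replace $\alpha$ by $\alpha-\kappa(r)a$. On $\{r\le1\}$, the new error is a sum of the terms
$$Hd^zE,\quad ds\wedge\partial_sa\wedge\psi_b,\quad d^za\wedge(\psi_b-\psi_0),\quad[\alpha\wedge a]\wedge\psi_b,\quad[a\wedge a]\wedge\psi_b,$$
with constant coefficients. Each has order at least $m'+\frac12>m+\frac14$. So the new error lies in $S^{m+1/4}$.

Step 2: summation. Starting from $\alpha=0$, Step 1 yields corrections $a_j\in S^{n_j}$, where $-\frac12\le n_j\nearrow\infty$. The errors of the partial sums have orders tending to infinity. Choose $\varrho_j\searrow0$ so quickly that
$$\rho\,[\kappa(\rho/\varrho_j)a_j]_1\le2^{-j}\eps\br^{\,n_j+3/4},$$
and put $A_1=A_0+\sum_j\kappa(\rho/\varrho_j)a_j$. The sum is finite because $\inf t>0$. The first estimate follows at once. Where $\rho\le\varrho_J/2$, the connection $A_1$ differs from the $J$-th partial sum by a term whose order tends to infinity with $J$. Elsewhere $\br\ge\varrho_J/2$ and $\rho^2[F_{A_1}\wedge\psi_b]_0\le C\eps$. This gives the second estimate.
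\end{proof}

\section{The linear problem for a weight vanishing to infinite order}\label{sect linear}

Write $\D=\D_{A_0}$ and $\Pi=\Pi_{A_0}$. We cut an error into pieces of size $\rho$. Where $r\gg t$, a piece is removed by Proposition \ref{prop control}. Where $r$ is comparable to $t$, we leave the $4$-form alone and push the error outward, to where the weight is larger.

\subsection{The problem on the smooth model}

Let $|u|_{k,x}$ be the $C^{k,1/2}$ norm of $u$ on the unit ball about $x=(s,z)$.

\begin{lem}\label{lem inner}
Given $R$ and $\eta>0$, there are $K$ and $\Lambda$ with the following property. Let $f$ be a smooth $d_B$-closed $6$-form supported in $\{|s|\le R\}$, with $|f|_{0,x}\le\la z\ra^{-5}$. Then there is a smooth $a$ supported in $\{|x|\le K\}$ with $|a|_{1,x}\le\Lambda$ and
$$|f-\D_Ba|_{0,x}\le\eta\,\la z\ra\la s\ra^{-3/2}\quad\text{for all }x .$$
\end{lem}

\begin{proof}
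Let $h$ be a real Schwartz function whose Fourier transform equals $1$ on $[-1,1]$. For large $\ell$, let $f'$ be the convolution of $f$ in $s$ with $\ell^{-1}h(s/\ell)$. Both $f'$ and $f-f'$ are closed.

\emph{Low frequencies.} Fix a regular $m\in(-2,-1)$. For each $j$,
$$\|\partial_s^jf'(s,\cdot)\|_{C^0_{m-1}}\le C_{R,j}\,\ell^{-1-j}\la s/\ell\ra^{-2}.$$
Write $d_B=d^z+ds\wedge\partial_s$, so that $d^zf'=-ds\wedge\partial_sf'$. Each slice of $f'-Hd^zf'$ is a closed static form. Let $a'$ be obtained by applying $T$ to every slice. Then
$$f'-\D_Ba'=Hd^zf'-ds\wedge\partial_sa'\wedge\psi_0 .$$
By \eqref{equ Hg} and Lemma \ref{lem static}, and since $m+1<0$,
$$|f'-\D_Ba'|_{0,x}\le C_R\,\ell^{-2}\la s/\ell\ra^{-2}\le C_R\,\ell^{-1/2}\la s\ra^{-3/2}.$$
Fix $\ell$ so that the last constant is much smaller than $\eta$. We also have $|a'|_{1,x}\le C_{R,\ell}\la s\ra^{-2}$.

\emph{High frequencies.} The form $\la s\ra^2(f-f')$ is in $L^2$, and the Fourier transform of $f-f'$ in $s$ vanishes for $|k|\le1/\ell$. By \eqref{equ L}, the operator $ikI+\square$ on $L^2(\C^3)$ has an inverse of norm at most $1/|k|$. For $|k|\geq1/\ell$ the $k$-derivatives of this inverse are bounded as well. So we can solve $L_B(\sigma,a'')=(0,\star(f-f'))$ with $\la s\ra^2(\sigma,a'')\in L^2$. By \eqref{equ sigma}, $|\sigma|$ is a subharmonic function in $L^2$, hence zero. Thus $\D_Ba''=f-f'$. Interior estimates give $|a''|_{1,x}\le C_{R,\ell}\la s\ra^{-2}$.

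Put $a=\kappa(2|x|/K)(a'+a'')$. The terms produced by the cutoff are supported in $\{|x|\ge K/2\}$ and are at most $C_{R,\ell}\la s\ra^{-2}$. There $\la s\ra^{-2}\le CK^{-1/2}\la z\ra\la s\ra^{-3/2}$. It suffices to take $K$ large.
\end{proof}

\subsection{Removing one piece of the error}

Given $x_0=(s_0,z_0)$, write $\rho_0=\rho(x_0)$ and $t_0=t(s_0)$. For an integer $n$ define, with $\rho=\rho(x)$,
$$\Gamma(x,x_0)=\Big(\frac{\min(\rho,\rho_0)}{\max(\rho,\rho_0)}\Big)^{3/2}\Big(1+\frac{|s-s_0|}{\max(\rho,\rho_0)}\Big)^{-3/2},\qquad
w_n=\begin{cases}(\rho/\rho_0)^{n+1},&\rho\le\rho_0,\\ (\br/\br_0)^6,&\rho\ge\rho_0.\end{cases}$$

\begin{lem}\label{lem piece}
Given $n\ge6$ and $\eta>0$, there are $K\geq2$, $\delta>0$ and $\Lambda_k$ with the following property. Suppose $\min(\rho_0,\eps)\le\delta$. Let $f$ be a smooth $6$-form supported in $B(x_0,\rho_0/10)$, with
$$\rho_0^2[f]_0(x_0)+\rho_0^3[d_{A_0}f]_0(x_0)\le1 .$$
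Then there are smooth $a,\chi$ such that:
\begin{enumerate}
\item $a$ and $\chi$ are supported in $\{|s-s_0|\le K\rho_0,\ \rho_0/K\le\rho\le K\rho_0\}$, and $\chi$ is supported in $\{r\ge t\}$;
\item $\rho[a]_1+\rho^{-1}[\chi]_k\le\Lambda_k$ for all $k$;
\item $\rho^2[\Pi f-\D(a,\chi)]_0\le\eta\,\Gamma(\cdot,x_0)\,w_n$, and the left side vanishes where $\rho<\rho_0/K$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $s_0=0$. By \eqref{equ t}, $\sqrt t$ is Lipschitz, so
\begin{equation}\label{equ slow}
|\sqrt t-\sqrt{t_0}|\le\min(CK\rho_0,\eps^2)\quad\text{for }|s|\le3K\rho_0 .
\end{equation}
For fixed $K$, the right side is $o(\sqrt{\rho_0})$ as $\delta\to0$. There are two cases, depending on a large constant $R$. We choose $R$ in Case 1, then $K$ large enough for both cases, and finally $\delta$.

Case 1: $t_0\le\rho_0/R$. Rescale so that $\rho_0=1$. By \eqref{equ A0AO} and \eqref{equ slow}, $A_0$ is as close as we wish to $A_O$ in $C^2$, on any fixed compact subset of $\{r\ge\frac12\}$, once $R$ is large and $\delta$ is small. Let $\Theta=Hf$ and $\kappa_1=\kappa(r/K_1)$, with $K_1$ large. Formula \ref{formula H}.2 gives
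$$\Pi f=d_O(\kappa_1\Theta)+d_O((1-\kappa_1)\Theta)-H[(A_0-A_O)\wedge f].$$
All three terms are supported in $\{|s|\le\frac1{10},\ r\ge\frac34\}$. They have H\"older norm $O(r^{-5})$ on unit balls, because $d_O\Theta=f-Hd_Of$. For such a form,
\begin{equation}\label{equ tail}
\rho^2[\,\cdot\,]_0\le C\rho^{-5/2},\quad\text{and the left side vanishes unless }|s|\le C\rho .
\end{equation}
The second term is supported in $\{r\ge K_1\}$, so it contributes at most $CK_1^{-1}\Gamma w_n$. Fix $K_1$ so that this is at most $\frac\eta3\Gamma w_n$.

Choose $U=\Sigma\times\mathbb S^5$, with closure in $\{r>\frac12\}$, containing $\{|s|\le\frac1{10},\ \frac34\le r\le2K_1\}$. Near $U$ the function $\Gamma w_n$ has a positive lower bound. Since $X\lrcorner\Theta=0$, Proposition \ref{prop control} applies to a fixed multiple of $\kappa_1\Theta$. It gives $(a,\chi)$, with uniform bounds, such that $d_O(\kappa_1\Theta)-\D_O(a,\chi)$ contributes at most $\frac\eta3\Gamma w_n$.

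The remaining terms are $H[(A_0-A_O)\wedge f]$ and $(\D-\D_O)(a,\chi)$. Each carries a factor of $A_0-A_O$ or $F_{A_0}-F_{A_O}$ on $U$. They contribute at most $\frac\eta3\Gamma w_n$ if $R$ is large and $\delta$ is small.

Case 2: $t_0\ge\rho_0/R$. Then $t_0\le\delta$. Rescale so that $t_0=1$, and hence $1\le\rho_0\le R$. By \eqref{equ t} and \eqref{equ dsB}, on any fixed compact set $A_0\to B$ in $C^2$ and $\rho\to\la z\ra$ as $\delta\to0$. The form $\Pi_Bf$ is $d_B$-closed and supported in $\{|s|\le R\}$, and $|\Pi_Bf|_{0,x}\le C_R\la z\ra^{-5}$.

Apply Lemma \ref{lem inner} with accuracy $\eta'$, and put $\chi=0$. Let $K_2$ be large, so that $a$ is supported in $\{|x|\le K_2\}$. On $\{|x|\le2K_2\}$, passing from unit balls to balls of radius $\rho/10$ gives
$$\rho^2[\Pi_Bf-\D_Ba]_0\le C_R\,\eta'\rho^{7/2}(1+|s|/\rho)^{-3/2}.$$
For small $\delta$, this region has $\rho\le1$ in the original scale. Therefore
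$$\Gamma w_n\ge c_{R,n}\,\rho^{9/2}(1+|s|/\rho)^{-3/2}$$
there, and we fix $\eta'$ accordingly. On $\{|x|\ge2K_2\}$ the remainder is $\Pi_Bf$. As in \eqref{equ tail}, it contributes at most $C_RK_2^{-1}\Gamma w_n$, and we fix $K_2$ to make this small.

Finally, $(\Pi-\Pi_B)f=-H[(A_0-B)\wedge f]$ and $(\D-\D_B)a$ carry a factor of $A_0-B$ on a fixed compact set. They are negligible for small $\delta$. All the forms are supported where $\rho\ge\frac12\ge\rho_0/(2R)$.
\end{proof}

\subsection{The parametrix}

\begin{prop}\label{prop parametrix}
Let $M_N$ be as in Proposition \ref{prop formal}. There are a non-decreasing function $W(\rho)>0$ and constants $\eps_1>0$, $\Lambda_k$ such that
\begin{equation}\label{equ W}
W\le C_N\br^N\ \text{ for all }N,\qquad W(2\rho)\le C\br^{-1/10}W(\rho),\qquad\inf_NM_N\br^N\le CW,
\end{equation}
and the following holds for $\eps\le\eps_1$. If $e$ is a smooth $6$-form with $\rho^2[e]_0+\rho^3[d_{A_0}e]_0\le W$, then there are smooth $a,\chi$, with $\chi$ supported in $\{r\ge t\}$, such that
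$$\rho^2[\Pi e-\D(a,\chi)]_0\le\tfrac18W,\qquad\rho[a]_1+\rho^{-1}[\chi]_k\le\Lambda_k\,\br^{-1/10}W\quad\text{for all }k .$$
\end{prop}

\begin{proof}
Since $\rho$ is positive and $1$-Lipschitz, there is a Whitney partition of unity $\{\varphi_i\}$. Here $\varphi_i$ is supported in $B(x_i,\rho_i/10)$, where $\rho_i=\rho(x_i)$, we have $[\varphi_i]_k\le C_k$, and the balls $B(x_i,\rho_i/100)$ are disjoint. For any $\lambda$, only boundedly many $x_i$ have $\rho_i\in[\lambda,2\lambda]$ and $s_i$ in a given interval of length $\lambda$. Summing first in $s$ and then over dyadic $\lambda$, we get
$$\sum_i\Gamma(x,x_i)\le C_1 .$$
For a uniform $C_2$, the form $\varphi_ie/(C_2W(\rho_i))$ satisfies the bound required of $f$ in Lemma \ref{lem piece}. Fix $\eta=1/(8C_1C_2)$. Let $K_n,\delta_n,\Lambda_{n,k}$ be the constants of that lemma for this $\eta$, with $\Lambda_{n,k}$ increasing in $k$.

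We choose $1=\lambda_6>\lambda_7>\cdots\to0$ inductively. Let $W$ be continuous, equal to $1$ on $[1,\infty)$, and a constant multiple of $\rho^n$ on $[\lambda_{n+1},\lambda_n]$. We require
$$\lambda_n\le\delta_n,\qquad M_{n+1}\lambda_n\le1,\qquad2^n\le\lambda_n^{-1/10}\qquad(n\ge7),$$
and $\lambda_{n+2}\le\lambda_{n+1}/(2K_n)$ for $n\ge6$. One more upper bound on $\lambda_n$ is imposed below. Since $W\ge\rho^n$ on $[\lambda_{n+1},\lambda_n]$, the estimates \eqref{equ W} follow. Take $\eps_1\le\delta_6$.

Say that $i$ has \emph{level} $n\geq7$ if $\lambda_{n+1}<\rho_i\le\lambda_n$, and level $6$ if $\rho_i>\lambda_7$. Apply Lemma \ref{lem piece} to $\varphi_ie$, with $n$ the level of $i$, and let $(a,\chi)$ be the sum of the resulting pairs. This sum is locally finite, and so is $\Pi e=\sum_i\Pi(\varphi_ie)$.

Let $i$ have level $n$. The logarithmic derivative of $W$ is at most $n+1$ on $[\rho_i/(2K_n),\infty)$, and at least $6$ on $(0,1)$. So $W(\rho_i)w_n\le W(\rho)$ wherever the $i$-th remainder is non-zero. Hence
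$$\rho^2[\Pi e-\D(a,\chi)]_0\le C_2\,\eta\,W\sum_i\Gamma(\cdot,x_i)\le\tfrac18W .$$

At a given point, the number of corrections of level $n$ that contribute is bounded in terms of $K_n$. Each is at most $C_2\Lambda_{n,k}(2K_n)^{n+1}W(\rho)$. So level $n$ contributes at most $\Lambda'_{n,k}W$, where $\Lambda'_{n,k}$ is increasing in $k$ and does not depend on the numbers $\lambda_j$. For $n\ge7$ it contributes only where $\rho\le2K_n\lambda_n$. Our last requirement is
$$\Lambda'_{n,n}\le2^{-n}(2K_n\lambda_n)^{-1/10}\qquad(n\ge7).$$
Then the levels $n\ge\max(k,7)$ contribute at most $\br^{-1/10}W$ in total. Only finitely many other levels remain.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sect proof}

\subsection{The non-linear problem}

\begin{prop}\label{prop exact}
If $\eps$ is small enough, there are a smooth $3$-form $\chi$ on $\R^7$, supported in $\{r\ge t\}$, and a $C^{1,1/2}_{loc}$ connection $A$ on $\R^7$, such that $F_A\wedge(\psi_b+d\chi)=0$ and
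\begin{equation}\label{equ final}
\rho[A-A_0]_1\le C\eps\br^{1/4},\qquad\rho^{-1}[\chi]_k\le C_{k,N}\,\eps\br^N\quad\text{for all }k,N .
\end{equation}
\end{prop}

\begin{proof}
Let $\|E\|=\sup\rho^2[E]_0/W$. Consider a smooth pair $(A_0+\alpha,\psi)$ with $d\psi=0$, whose error $E=F_{A_0+\alpha}\wedge\psi$ satisfies
\begin{equation}\label{equ induction}
\rho[\alpha]_1+[\psi-\psi_0]_0\le C_*\eps\br^{1/4},\qquad\|E\|\le C_*\eps .
\end{equation}
By Proposition \ref{prop formal} and \eqref{equ W}, the pair $(A_1,\psi_b)$ satisfies this with some constant $C_3$ in place of $C_*$.

The Bianchi identity gives $d_{A_0}E=-[\alpha\wedge E]$, so
$$\rho^3[d_{A_0}E]_0\le CC_*\eps\,\br^{1/4}W\|E\|.$$
By Formula \ref{formula H}.3 and \eqref{equ W}, it follows that $\|E-\Pi E\|\le CC_*\eps\|E\|$. If $C_*\eps$ is small, Proposition \ref{prop parametrix} gives $(a,\chi')$ with
\begin{equation}\label{equ step}
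\|\Pi E-\D(a,\chi')\|\le\tfrac14\|E\|,\qquad\rho[a]_1+\rho^{-1}[\chi']_k\le2\Lambda_k\br^{-1/10}W\|E\| .
\end{equation}

The error of $(A_0+\alpha-a,\ \psi-d\chi')$ is $E-\D(a,\chi')+Q$. Each term of $Q$ is a product of at least two factors. One factor comes from $(a,d\chi')$, and another from $(\alpha,\ \psi-\psi_0,\ a,\ d\chi')$. By \eqref{equ induction} and \eqref{equ step},
$$\rho^2[Q]_0\le CC_*\eps\,\br^{1/4}\cdot\br^{-1/10}W\|E\|\le CC_*\eps\,W\|E\| .$$
So the new error has norm at most $\frac12\|E\|$ when $C_*\eps$ is small.

We iterate, starting from $(A_1,\psi_b)$. The $j$-th error has norm at most $2^{-j}C_3\eps$. By \eqref{equ step}, the corrections add at most $CC_3\eps\br^{1/4}$ to the first quantity in \eqref{equ induction}. So \eqref{equ induction} persists if we fix $C_*$ large and then take $\eps$ small. The corrections are summable, and the limit solves the equation. The bounds \eqref{equ final} follow from \eqref{equ step} and \eqref{equ W}.
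\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We argue for any $\psi_b$ as in \eqref{equ background}; the theorem is the case $\psi_b=\psi_0$. Let $(A^\tau,\chi^\tau)$ be given by Proposition \ref{prop exact} for the parameter $\tau$. On the support of $\chi^\tau$ we have $\rho\le\sqrt2\,r$. So \eqref{equ final} gives
\begin{equation}\label{equ flat}
|\nabla^k\chi^\tau|\le C_{k,N}\,\eps r^N\ \text{ for }r\le1,\qquad|\nabla^kd\chi^\tau|\le C_k\eps\ \text{ on }\R^7 .
\end{equation}

As $\tau\to0$, $t$ decreases to $t^0=\frac12\eps^4e^{-1/d}$, whose zero set is $Z$. Thus $\rho$ stays bounded below on compact subsets of $\R^7\setminus(Z\times O)$. By \eqref{equ final} and \eqref{equ flat}, along a sequence $\tau_j\to0$ we have $\chi^{\tau_j}\to\chi$ in $C^\infty_{loc}(\R^7)$ and $A^{\tau_j}\to A$ in $C^1_{loc}(\R^7\setminus(Z\times O))$. The limit $A$ is locally $C^{1,1/2}$ there, and it is a $G_2$-instanton for $\psi=\psi_b+d\chi$. Part $\mathbb I$ follows from \eqref{equ flat}.

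We have $|F_{A^\tau}|\le C\rho^{-2}\le Cr^{-2}$, and $r^{-2}$ is locally square integrable on $\R\times\C^3$. Dominated convergence gives part $\mathbb{III}$, and the curvature bound in $\mathbb{II}$.

Let $s_0\in Z$. Since $\sqrt{t^0}$ is Lipschitz, $t^0(s)\le C|s-s_0|^2$. Passing to the limit in \eqref{equ A0AO} and \eqref{equ final}, we find that where $t^0\le r\le1$,
$$r|A-A_O|+r^2|\nabla(A-A_O)|\le C\big((t^0/r)^{1/4}+r^{1/4}\big).$$
So the blow-ups of $A$ at $(s_0,O)$ converge to $A_O$ in $C^1_{loc}$ away from the axis. As $A_O$ is not flat, $|F_A|$ is unbounded near $(s_0,O)$, and the singularity is not removable. This proves $\mathbb{II}$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Extend $\gamma$ slightly at both ends. The group $G_2$ acts transitively on unit vectors, so there are $G_2$-frames along the arc whose first vector is the unit tangent. They give tubular coordinates $(s,z)$ in which $\psi_Y=\psi_0$ at the points of the arc.

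Dilate the coordinates by $1/\eps$, and multiply $\psi_Y$ by $\eps^{-4}$. This does not change the instanton equation. The resulting closed form $\Psi$ equals $\psi_0$ on the arc, and all derivatives of $\Psi-\psi_0$ are $O(\eps)$ on $\{r\le2\}$. So $\Psi-\psi_0=d\beta$, where $\beta=H(\Psi-\psi_0)=O(\eps r^2)$. Let $\kappa_2(s)$ be a cutoff function with uniformly bounded derivatives, equal to $1$ near $\gamma$ and supported in the extended arc. Put
$$\psi_b=\psi_0+d\big(\kappa_2(s)\kappa(r)\beta\big).$$
This form satisfies \eqref{equ background} with $b_k$ independent of $\eps$, and it equals $\Psi$ near $\gamma$.

Fix a small $\eps$. The previous proof gives $A$ and $\chi$ for the dilated copy of $Z$. Let $\kappa_3(s)$ equal $1$ near $\gamma$, with support where $\kappa_2=1$. For small $\varrho>0$ define
$$\psi=\Psi+d\big(\kappa_3(s)\kappa(r/\varrho)\chi\big),$$
and extend it to $Y$ by $\Psi=\eps^{-4}\psi_Y$. Near $\gamma$ it equals $\psi_b+d\chi$, so $A$ is an instanton there, with the required singular set and tangent connections. By \eqref{equ flat}, $\psi-\Psi$ vanishes to infinite order along $\gamma$, and it tends to $0$ in $C^\infty$ as $\varrho\to0$. Multiplying by $\eps^4$ finishes the proof. \qed

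\appendix

\section{The smooth model: proof of Lemma \ref{lem B}}\label{app B}

We use the standard exhaustion argument; compare \cite{Li}. Choose a smooth metric $h_0$ on $\E\to\PP^3$, with determinant $1$, which restricts to the Hermitian Yang-Mills metric of $V$. Near the plane at infinity, identify $\E$ with the pullback of $V$ as a smooth Hermitian bundle, using the projection from $O$. The Chern connection of $h_0$ then differs from the pullback of $A_V$ by a smooth $1$-form whose restriction to that plane vanishes. In the Euclidean metric such a form is $O(r^{-2})$, with the corresponding bounds on derivatives. Hence $\Lambda F_{h_0}=O(\la z\ra^{-3})$.

By \cite{D2}, each ball carries a Hermitian Yang-Mills metric $h=h_0e^u$ with $u=0$ on the boundary, and $\tr u=0$. The function $v=\log(\frac12\tr e^u)\ge0$ satisfies $\Delta v\ge-C|\Lambda F_{h_0}|$ \cite[Lemma 3.1]{Si}, where $\Delta=\sum\partial_i^2$. On $\R^6$ we have $-\Delta\la z\ra^{-1}\ge3\la z\ra^{-3}$. The maximum principle gives $v\le C\la z\ra^{-1}$, so $|u|\le C\la z\ra^{-1/2}$, uniformly in the ball.

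The interior estimate of Bando-Siu (\cite[Proposition 1]{BS}, \cite[Theorem C.1]{JW}) bounds all scale invariant derivatives of $u$. Letting the balls exhaust $\C^3$, we obtain a Hermitian Yang-Mills metric on $\E|_{\C^3}$. Its equation has the form $\nabla^\star\nabla u=O(|\nabla u|^2)+O(r^{-3})$. Schauder estimates then give $\nabla^ku=O(r^{-1/2-k})$.

In a unitary gauge, the Chern connection $B$ therefore differs from the pullback of $A_V$ by $O(r^{-3/2})$. Trivialize the bundle by parallel transport along the rays from $O$. Since $r^{-3/2}$ is integrable at infinity, the change of gauge converges as $r\to\infty$ at the rate $r^{-1/2}$, with all scale invariant derivatives. Its limit identifies the pullback of $A_V$ with a dilation invariant $1$-form $A_O$, and the stated estimate follows. \qed

\section{The static equation: proof of Lemma \ref{lem static}}\label{app static}

Let $C^\infty_m=\bigcap_kC^k_m$. By the maximum principle, $\Delta_B$ is injective on decaying sections. By duality, both Laplacians in Fact \ref{fact LM} are surjective for regular $m>-2$.

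Step 1: every $\bar\partial$-closed $(0,2)$-form in $C^\infty_m$, with values in $\End_0\E$, is $\bar\partial$ of a $(0,1)$-form in $C^\infty_{m+1}$.

Put $\nu=m+2$, which is positive and not an integer, and let $l=\lfloor\nu\rfloor$. Near the plane at infinity use affine coordinates $(\zeta,w_1,w_2)$, in which this plane is $\{\zeta=0\}$. Let $\mathcal A^q$ be the sheaf on $\PP^3$ of $\End_0\E$-valued $(0,q)$-forms which are smooth on $\C^3$ and have the following growth. Their coefficients with respect to $d\bar\zeta/\bar\zeta$, $d\bar w_1$, $d\bar w_2$ are $O(|\zeta|^{-\nu})$, and remain so after any number of the derivatives $\zeta\partial_\zeta$, $\bar\zeta\partial_{\bar\zeta}$, $\partial_{w_i}$, $\partial_{\bar w_i}$. By the estimates for $u$ in Appendix \ref{app B}, the global sections of $\mathcal A^q$ are exactly the $(0,q)$-forms in $C^\infty_{\nu-q}$.

These sheaves are fine, and the kernel of $\bar\partial$ on $\mathcal A^0$ is $(\End_0\E)(l)$. The usual proof of the Dolbeault lemma, one variable at a time, shows that they form a resolution. Only the variable $\zeta$ needs comment. The equation $\bar\zeta\partial_{\bar\zeta}v=g$ is solved locally by $\zeta^{-l}$ times the Cauchy transform of $\zeta^lg/\bar\zeta$. The last function is $O(|\zeta|^{l-\nu-1})$, with $-1<l-\nu<0$, so its Cauchy transform is $O(|\zeta|^{l-\nu})$. Interior estimates bound the derivatives. Step 1 now follows from \eqref{equ vanishing}.

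Step 2: every closed static $f\in C^\infty_m$ equals $\D_Ba$ for some $a\in C^\infty_{m+1}$.

Write $f=f_6-ds\wedge f_5$ and $a=a'+a_sds$. Closedness means $d_Bf_5=0$, and the equation reads
$$d_Ba'\wedge Im\,\Omega=f_5-\tfrac12d_Ba_s\wedge\omega^2,\qquad\tfrac12d_Ba'\wedge\omega^2=f_6 .$$
Let $g$ be the $(3,2)$ part of the right side of the first equation. That right side is closed, so the real part of $\bar\partial g$ vanishes. The imaginary part of $\bar\partial g$ is a given form in $C^\infty_{m-1}$ plus a non-zero multiple of $(\Delta_Ba_s)\,vol$. We choose $a_s\in C^\infty_{m+1}$ to make it vanish.

By Step 1, $g=\bar\partial\beta\wedge\Omega/(2i)$ for a $(0,1)$-form $\beta\in C^\infty_{m+1}$. Then $a'=\beta-\beta^*$ solves the first equation. Adding $i(\bar\partial_B-\partial_B)v$ to $a'$, with $v$ an $su(2)$-valued function, preserves the first equation. It changes the left side of the second by a non-zero multiple of $(\Delta_Bv)\,vol$. So a suitable $v\in C^\infty_{m+2}$ solves the second equation as well.

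Step 3. Let $f\in C^0_m$ be closed. Since $\square$ is Fredholm, we can solve $\square(\sigma,a)=(0,\star f)$ in $C^1_{m+1}$ up to a smooth compactly supported error. As in \eqref{equ sigma}, $\Delta_B\sigma$ is then smooth and compactly supported, so $\sigma\in C^\infty_{m+1}$. Thus $f-\D_Ba$ is a closed form in $C^\infty_m$, and Step 2 removes it. Adding $d_Bv$ to $a$, for a suitable $v\in C^2_{m+2}$, we arrange $d_B^\star a=0$.

So $\D_B$ maps $\{a\in C^1_{m+1}:d_B^\star a=0\}$ onto the closed forms in $C^0_m$. Its kernel lies in that of $\square$ and is finite dimensional. Hence it has a bounded linear right inverse $T$. The bounds for $k\ge1$ follow from the weighted Schauder estimates for $\square$. \qed

\end{document}
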